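\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Gromov-Witten Varieties of Flag Varieties]{Rational and Irrational Gromov-Witten Varieties of Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gromov-Witten variety of a flag variety $G/P$ parametrizes rational curves of fixed degree through general points. Three-point Gromov-Witten varieties of cominuscule spaces are known to be rational or empty. We prove that for every $G/P$ and any number of points, Gromov-Witten varieties are rational above an explicit degree. We also show that some bound on the degree is necessary. Three-point Gromov-Witten varieties of complete flag varieties can be Calabi-Yau or of general type, and they can fail to be uniruled even when $G/P$ has Picard rank one. Consequences for K-theoretic Gromov-Witten invariants are given.
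\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and preliminaries}

A Gromov-Witten variety of a flag variety $X=G/P$ is a space of maps $\PP^1\to X$ of fixed degree that send $n$ marked points to $n$ general points of $X$, compactified by stable maps. If it is finite, its cardinality is a Gromov-Witten invariant. If it has positive dimension, quantum cohomology ignores it, but quantum K-theory records the Euler characteristic of its structure sheaf. The birational geometry of three-point Gromov-Witten varieties therefore enters the structure constants of the small quantum K-ring.

Two-point Gromov-Witten varieties are unirational or empty for every $X$ \cite{BCMP1}. For three points, Buch and Mihalcea proved that they are rational or empty when $X$ is a Grassmannian, and derived their ``quantum equals classical'' theorem from this \cite{BM}. Chaput and Perrin extended the result to all minuscule and cominuscule varieties \cite{CP}. The question is what survives on an arbitrary flag variety. Rational connectedness in large degree is the hypothesis under which Buch, Chaput, Mihalcea and Perrin proved finiteness of quantum K-theory in Picard rank one \cite{BCMP2}. Finiteness has since been established by other means \cite{Kato,ACT}. In Picard rank one, rational connectedness in large degree can be approached with the methods of de Jong, He and Starr \cite{dJHS} (see also \cite{YZhu}), but those methods do not address rationality or small degrees.

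This paper shows that rationality survives in large degree and fails in general. Theorem \ref{thm:large} proves rationality, with an explicit degree bound, for every $G/P$ and every $n$. For $X=G/B$, if $(n-2)\rho^\vee$ lies in the coroot lattice, the Gromov-Witten varieties are uniruled in all degrees greater than $(n-2)\rho^\vee$. They are stably rational once the degree exceeds $(n-2)\rho^\vee$ by a constant independent of $n$. Theorem \ref{thm:small} computes their canonical class for simply laced $G$, and shows that in degree exactly $(n-2)\rho^\vee$ they are Calabi-Yau. In particular the variety $\Fl_N$ of complete flags in $\C^N$ has three-point Gromov-Witten varieties of Kodaira dimension zero for odd $N\ge7$, and of general type for all $N\ge 11$. Theorem \ref{thm:E8} gives a non-uniruled three-point Gromov-Witten variety on $E_8/P_4$, which has Picard rank one. We know of no earlier examples of positive-dimensional three-point Gromov-Witten varieties that are not uniruled. We do not determine the birational type in every degree; see section \ref{sec:further}.

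Both halves of the argument replace stable maps by a more convenient birational model. In large degree we multiply maps by rational loops. For minuscule coweights this is the shift operation of Belkale \cite{Bel}, and it is close to the birational maps from slices in the affine Grassmannian to zastava spaces of Braverman and Finkelberg \cite{BF}. In small degree we contract to the quasimap space. Without marked points, the discrepancies of that contraction were computed in \cite{BF}.

\subsection{Flag varieties}\label{sec:flag}

We work over $\C$. Let $G$ be a simple group of adjoint type, with maximal torus $T$, simple roots $\alpha_i$, fundamental weights $\varpi_i$, fundamental coweights $\varpi_i^\vee$ and coroot lattice $Q^\vee$. Put $\rho=\sum\varpi_i$ and $\rho^\vee=\sum\varpi_i^\vee$, and let $w_0$ be the longest element of the Weyl group. We take $B$ to be the Borel subgroup with the \emph{negative} roots. Then the line bundle $L_\chi$ on $G/B$ is globally generated for $\chi$ dominant, and the tangent bundle is filtered by the $L_\alpha$ with $\alpha>0$.

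Let $P\supset B$ be a proper parabolic subgroup, and let $I$ index the simple roots outside its Levi factor. Put
\[ X=G/P,\qquad o=P/P,\qquad \lambda=\sum_{i\in I}\varpi_i^\vee. \]
The roots of $P$ are those with $\la\alpha,\lambda\ra\le0$. The other roots define a unipotent group $U$, and $u\mapsto uo$ is an open embedding $U\to X$.

The degree of a curve in $X$ is the vector $d\in\Z^I$ of degrees of the $L_{\varpi_i}$. For $\mu\in Q^\vee$ write $\overline\mu=(\la\varpi_i,\mu\ra)_{i\in I}$. Degrees are ordered coordinatewise, and $d>d'$ means $d\ge d'$ and $d\ne d'$.

Finally, take the highest root, pass to the root subsystem orthogonal to it, and repeat on each irreducible component. This gives Kostant's cascade $\gamma_1,\ldots,\gamma_r$, for which $w_0=s_{\gamma_1}\cdots s_{\gamma_r}$. Put
\[ \delta=\gamma_1^\vee+\cdots+\gamma_r^\vee. \]
For $\Fl_N$ the coordinates of $\delta$ are $\min(i,N-i)$.

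\subsection{Gromov-Witten varieties}\label{sec:gw}

For $d\ge0$ let $\Map_d$ be the space of maps $\PP^1\to X$ of degree $d$. It is a nonempty, smooth, irreducible and rational variety of dimension $\dim X+c_1(X)\cdot d$ \cite{Th,KP}.

Fix $n\ge3$ distinct points $p_1,\ldots,p_n\in\PP^1$. Let $\fM$ be the smooth Artin stack of $n$-pointed prestable curves of genus zero with stabilization $(\PP^1,p_1,\ldots,p_n)$. Such a curve consists of a main component, identified with $\PP^1$, and trees of bubbles. Let $\MM_d$ be the stack of degree $d$ stable maps to $X$ with domain in $\fM$. For $n=3$ this is $\MM_{0,3}(X,d)$.

Since $H^1(C,f^*T_X)=0$ for every stable map of genus zero, the morphism $\MM_d\to\fM$ is smooth. Hence $\MM_d$ is a smooth proper Deligne-Mumford stack, in which $\Map_d$ is the complement of a normal crossing divisor. Its coarse space is projective \cite{FP}.

The \emph{Gromov-Witten variety} $\GW_d$ is the coarse space of a general fiber of
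\[ \ev=(\ev_1,\ldots,\ev_n):\MM_d\to X^n. \]
It may be empty or disconnected. Its components are normal, of dimension $c_1(X)\cdot d-(n-1)\dim X$.

We will use repeatedly that a fixed closed subset of codimension $c$ meets a general fiber in codimension at least $c$. In particular, a birational map over $X^n$ induces birational maps between the components of general fibers.

\begin{lem}\label{lem:nonempty}
If $d\ge(k-1)\overline\delta$, then evaluation at any $k$ of the marked points is a dominant map $\Map_d\to X^k$.
\end{lem}

\begin{proof}
The points $wo$ and $ws_\gamma o$ are equal if $\overline{\gamma^\vee}=0$, and otherwise are joined by a $T$-stable rational curve of degree $\overline{\gamma^\vee}$. So $o$ and $w_0o$ are joined by a chain of degree $\overline\delta$. The orbit of this pair is dense in $X^2$, so the same holds for a general pair of points.

Given general $x_1,\ldots,x_k$, contract the main component to $x_k$. For $j<k$ attach at $p_j$ a chain from $x_k$ to $x_j$, and put the $j$th marking at its far end. Attach one more bubble carrying the remaining degree, if there is any. This is a point of $\MM_d$ over $(x_1,\ldots,x_k)$, and $\Map_d$ is dense in $\MM_d$.
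\end{proof}

\begin{lem}\label{lem:forms}
Let $M\subset\MM_d$ be an open subscheme whose complement has codimension at least two. Let $F$ be a component of the coarse space of a general fiber of a surjection from $\MM_d$ to a smooth variety. Then $F\cap M$ is smooth with canonical class $K_M|_{F\cap M}$, and its complement in $F$ has codimension at least two. For $V\subset F$ open, every regular top form on $V\cap M$ extends to any resolution of $V$.
\end{lem}

\begin{proof}
By generic smoothness the fiber is a smooth stack with trivial normal bundle. This gives the first assertions, and shows that $F$ has quotient singularities. A top form on $V\cap M$ extends to a section of the reflexive sheaf $\omega_V$. Quotient singularities are rational, so this section is regular on a resolution.
\end{proof}

\subsection{Quasimap spaces}\label{sec:quasi}

Let $X=G/B$. A degree is then an element $\beta\in Q^\vee$, with coordinates $\beta_i=\la\varpi_i,\beta\ra$. Let $X\to\PP(V_i)$ be the map defined by $L_{\varpi_i}$. Givental's main lemma \cite{Giv} gives a morphism
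\[ \varphi:\MM_\beta\longrightarrow\prod_i\PP\big(V_i\otimes H^0(\PP^1,\OO(\beta_i))\big). \]
Its $i$th coordinate is the vector of binary forms that defines the map on the main component, multiplied by a factor $(t-a)^{\mu_i}$ for each tree of bubbles of degree $\mu$ attached at $a$. So $\varphi$ is injective on $\Map_\beta$, and it retains only the position and the degree of a tree of bubbles. For a weight $\chi=\sum\chi_i\varpi_i$ we write $\OO(\chi)$ for the line bundle of multidegree $(\chi_i)$ on the target.

\subsection{Rational loops}\label{sec:loops}

We recall some facts about the affine Grassmannian $G((z))/G[[z]]$; see \cite{XZhu}. For $k\ge1$, the $G[[z]]$-orbit $\Gr^{k\lambda}$ of $z^{k\lambda}$ is smooth and irreducible of dimension $k\la2\rho,\lambda\ra$. The map
\[ \tau:\Gr^{k\lambda}\to X,\qquad a\,z^{k\lambda}G[[z]]\mapsto a(0)\,o, \]
is surjective, and its fibers are affine spaces. The closure of $\Gr^{k\lambda}$ contains $z^\mu$ for every weight $\mu$ of the irreducible representation $V(k\lambda)$ of the dual group.

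Choose the coordinate on $\PP^1$ so that $p_{n-1}=0$ and $p_n=\infty$. Let $m\ge n-2$ be an integer with $m\lambda\in Q^\vee$, and write $m=k_1+\cdots+k_{n-2}$ with all $k_j\ge1$. Put
\[ Y=\prod_{j=1}^{n-2}\Gr^{k_j\lambda}, \]
where the $j$th factor is formed with the local coordinate $z=t-p_j$.

\begin{lem}\label{lem:loops}
There is a dense open set $Y^\circ\subset Y$ and an algebraic family of maps
\[ g_y:\PP^1\setminus\{p_1,\ldots,p_{n-2}\}\to G,\qquad y\in Y^\circ, \]
such that $g_y(\infty)=1$ and the expansion of $g_y$ at $p_j$ represents $y_j$.
\end{lem}

\begin{proof}
A point $y$ of the closure $\overline Y$ is a $G$-bundle $\mathcal E_y$ on $\PP^1$ with a trivialization away from $p_1,\ldots,p_{n-2}$. The locus where $\mathcal E_y$ is trivial is open, because $H^1(\PP^1,\mathfrak g\otimes\OO)=0$.

This locus is nonempty. Since $m\lambda\in Q^\vee$, zero is a weight of $V(m\lambda)\subset\bigotimes_jV(k_j\lambda)$. So there are weights $\mu_j$ of $V(k_j\lambda)$ with sum zero. The bundle at the point $(z^{\mu_j})\in\overline Y$ is induced from a $T$-bundle of degree zero, and is therefore trivial.

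Let $Y^\circ$ be the intersection of this locus with $Y$. Over $Y^\circ$ the global trivializations of $\mathcal E_y$ form a $G$-torsor, which evaluation identifies with the fiber of $\mathcal E_y$ at $\infty$. Take the global trivialization that agrees at $\infty$ with the given one. The two trivializations differ by the required map $g_y$.
\end{proof}

\section{Gromov-Witten varieties of large degree}

In this section $G$ and $P$ are arbitrary.

\begin{thm}\label{thm:large}
Let $n\ge3$, and let $m\ge n-2$ be an integer with $m\lambda\in Q^\vee$.
\begin{enumerate}
\item If $d>\overline{m\lambda}$, then every component of $\GW_d$ is uniruled.
\item If $d\ge\overline{m\lambda}+\overline\delta$, then $\GW_d$ is nonempty, irreducible and stably rational.
\item If in addition $m\la2\rho,\lambda\ra\ge n\dim X$, then $\GW_d$ is rational. This inequality holds whenever $m\ge n$.
\end{enumerate}
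\end{thm}

\begin{proof}
Put $\nu=d-\overline{m\lambda}$. For $y\in Y^\circ$ and $h\in\Map_\nu$, the formula $t\mapsto g_y(t)h(t)$ extends uniquely to a map $g_yh:\PP^1\to X$. All three parts follow from the fact that a general map of degree $d$ has this form.

\begin{lem}\label{lem:birational}
The assignment $(y,h)\mapsto g_yh$ defines a birational map
\[ \Phi:Y^\circ\times\Map_\nu\dashrightarrow\Map_d. \]
Moreover $\ev\circ\,\Phi$ is the morphism
\[ \Psi(y,h)=\big(\tau(y_1),\ldots,\tau(y_{n-2}),\ g_y(0)h(0),\ h(\infty)\big). \]
\end{lem}

\begin{proof}
Fix $j\le n-2$, put $k=k_j$, and expand at $p_j$:
\[ g_y=a\,z^{k\lambda}\,b,\qquad a,b\in G[[z]]. \]
The element $b(0)$ is determined up to left multiplication by the parabolic subgroup opposite to $P$, and its coset depends algebraically on $y$. That parabolic preserves $Uo$. So the condition $b(0)h(p_j)\in Uo$ is well defined and open. Let $W$ be the set of pairs $(y,h)$ that satisfy it for all $j$. It is nonempty, since we may translate $h$ by a general element of $G$.

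Let $(y,h)\in W$ and $f=g_yh$. At $p_j$ we have $bh=uo$ with $u\in U[[z]]$. The element $u'=z^{k\lambda}uz^{-k\lambda}$ lies in $U[[z]]$ and satisfies $u'(0)=1$. With $c=au'$ we obtain
\begin{equation}\label{eq:lift}
f=c\,o,\qquad y_j=c\,z^{k\lambda}G[[z]].
\end{equation}
In particular $f(p_j)=\tau(y_j)$, which gives the formula for $\Psi$.

Next we compute the degree of $f$. For $i\in I$ choose $s>0$ with $s\varpi_i$ in the root lattice. Let $V$ be the irreducible $G$-module with a lowest weight vector $v$ of weight $-s\varpi_i$. The maps $h$ and $f$ define line subbundles $\ell_h,\ell_f\subset V\otimes\OO_{\PP^1}$, and $g_y$ identifies them away from $p_1,\ldots,p_{n-2}$. At $p_j$ they are generated by $b^{-1}uv$ and $cv$ respectively, and
\[ g_y\,b^{-1}uv=z^{-sk\la\varpi_i,\lambda\ra}\,cv. \]
Hence $\deg\ell_f=\deg\ell_h-sm\la\varpi_i,\lambda\ra$, and $f$ has degree $\nu+\overline{m\lambda}=d$.

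The indeterminacy locus of the rational map $W\times\PP^1\dashrightarrow X$ has codimension at least two, so it does not dominate $W$. After shrinking $W$ we therefore have a morphism $\Phi:W\to\Map_d$.

This morphism is injective. Indeed, the first equation in \eqref{eq:lift} determines $c$ from $f$ up to right multiplication by $P[[z]]$. Since $z^{-k\lambda}P[[z]]z^{k\lambda}\subset G[[z]]$, the second equation then determines $y_j$. Thus $f$ determines $y$, and also $h=g_y^{-1}f$.

Finally, $c_1(X)$ is the sum of the roots of $U$. Therefore
\[ \dim\Map_d-\dim\Map_\nu=m\la2\rho,\lambda\ra=\dim Y. \]
An injective morphism between irreducible complex varieties of the same dimension is birational.
\end{proof}

It now suffices to study a general fiber of $\Psi$. The group $\C^*$ acts on $Y^\circ\times\Map_\nu$ by rescaling the argument of $h$, and this action preserves $\Psi$. If $\nu\ne0$, every orbit is a rational curve. This proves (1).

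Suppose that $\nu\ge\overline\delta$, and let
\[ A=\{h\in\Map_\nu:\ h(0)=w_0o,\ h(\infty)=o\}. \]
Choose a unipotent subgroup $U'\subset B$ that acts simply transitively on the open cell $Bw_0o$. The map $(u,u')\mapsto uu'\cdot(w_0o,o)$ identifies $U\times U'$ with an open subset $\Omega\subset X^2$. Translating by $uu'$ gives an isomorphism
\[ \{h\in\Map_\nu:\ (h(0),h(\infty))\in\Omega\}\cong\Omega\times A. \]
By Lemma \ref{lem:nonempty} the left side is nonempty, hence dense in the rational variety $\Map_\nu$. So $A$ is irreducible and $A\times\A^{2\dim X}$ is rational.

Replace the coordinate $h(0)$ by $g_y(0)h(0)$. This identifies $Y^\circ\times\Omega\times A$ with a dense open subset of $Y\times X^2\times A$, on which
\[ \Psi(y,x,x',a)=(\tau(y_1),\ldots,\tau(y_{n-2}),x,x'). \]
The fibers of $\tau$ are affine spaces. So $\GW_d$ is birational to $\A^e\times A$, where
\[ e=m\la2\rho,\lambda\ra-(n-2)\dim X. \]
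This proves (2). The inequality in (3) says that $e\ge2\dim X$, and then $\A^e\times A$ is rational. It holds for $m\ge n$ because each root of $U$ contributes at least $1$ to $\la2\rho,\lambda\ra$.
\end{proof}

\subsection{Application: K-theoretic Gromov-Witten invariants}

As in \cite{BM}, information about the general fiber of $\ev$ determines the invariants of arbitrary classes.

\begin{cor}\label{cor:K}
In the situation of Theorem \ref{thm:large}(2), we have $R\ev_*\OO_{\MM_d}=\OO_{X^n}$. Hence for all $\xi_1,\ldots,\xi_n\in K_T(X)$,
\[ \chi_T\big(\MM_d,\ \ev_1^*\xi_1\otimes\cdots\otimes\ev_n^*\xi_n\big)=\prod_{j=1}^n\chi_T(X,\xi_j). \]
\end{cor}

\begin{proof}
The coarse space of $\MM_d$ has rational singularities, so we may replace it by a resolution. The general fiber over $X^n$ is then smooth, connected and stably rational, so its structure sheaf has no higher cohomology. For a surjection of smooth projective varieties with such a general fiber, the derived direct image of $\OO$ is $\OO$ \cite[Theorem 7.1]{Kol}. Now apply the projection formula.
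\end{proof}

\section{Gromov-Witten varieties of small degree}

From now on $G$ is simply laced. We identify roots with coroots, so that $\rho=\rho^\vee$ and $\la\ ,\ \ra$ is the inner product in which roots have square length $2$. For $\mu\in Q^\vee$ put
\[ q(\mu)=\tfrac12\la\mu,\mu\ra,\qquad |\mu|=\la\rho,\mu\ra. \]
If $\mu>0$, both are positive integers, and $q(\mu)=1$ exactly when $\mu$ is a root.

\subsection{Divisor classes}\label{sec:div}

Let $X=G/B$. Let $M\subset\MM_\beta$ be the union of $\Map_\beta$ and the locus of maps that have a single bubble and are unramified on it at the node. These maps have no nontrivial automorphisms, so $M$ is a smooth variety. A nonconstant map is unramified at a general point, and by homogeneity we can attach a translate of a bubble at any of its points. Hence the complement of $M$ has codimension at least two.

The boundary $M\setminus\Map_\beta$ is a disjoint union of smooth divisors $D_{j,\mu}$, for $0\le j\le n$ and $0<\mu\le\beta$. Along $D_{j,\mu}$ the bubble has degree $\mu$. It carries the $j$th marking if $j\ge1$, and no marking if $j=0$.

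Let $\pi:\mathcal C\to M$ and $f:\mathcal C\to X$ be the universal curve and map. Then $\mathcal C$ is the blow-up of $\PP^1\times M$ along the attaching points of the bubbles. Let $R_{j,\mu}$ be the exceptional divisor over $D_{j,\mu}$, and let $H$ be the pullback of $\OO_{\PP^1}(1)$. Comparing degrees on the components of the fibers, we can write
\begin{equation}\label{eq:N}
f^*L_\chi=\la\chi,\beta\ra H+\pi^*N_\chi-\sum_{j\ge0,\,\mu}\la\chi,\mu\ra R_{j,\mu}
\end{equation}
for a unique class $N_\chi\in\Pic(M)$, which is additive in $\chi$.

By \eqref{eq:N}, the sections of $L_{\varpi_i}$ give a vector of binary forms of degree $\beta_i$ with coefficients in $N_{\varpi_i}$. At each point of $M$ this is the vector described in section \ref{sec:quasi}. Therefore $N_\chi=\varphi^*\OO(\chi)$.

\begin{lem}\label{lem:classes}
The following relations hold in $\Pic(M)$, the first for each $j\ge1$:
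\begin{align}
\ev_j^*L_\chi&=N_\chi-\sum_\mu\la\chi,\mu\ra D_{j,\mu},\label{eq:ev}\\
N_\beta&=\sum_{j\ge0,\,\mu}q(\mu)D_{j,\mu},\label{eq:bd}\\
K_M&=-N_{2\rho}+\sum_\mu(|\mu|-2)D_{0,\mu}+\sum_{j\ge1,\,\mu}(|\mu|-1)D_{j,\mu}.\label{eq:K}
\end{align}
\end{lem}

\begin{proof}
Relation \eqref{eq:ev} is the pullback of \eqref{eq:N} along the $j$th marking.

For \eqref{eq:bd}, note that $\pi_*(R_{j,\mu}^2)=-D_{j,\mu}$. Hence
\[ \pi_*f^*(L_\chi\cdot L_{\chi'})=\la\chi,\beta\ra N_{\chi'}+\la\chi',\beta\ra N_\chi-\sum_{j\ge0,\,\mu}\la\chi,\mu\ra\la\chi',\mu\ra D_{j,\mu}. \]
The form $q$ is a quadratic polynomial in the $\varpi_i$ with integer coefficients, so it defines a class in $\mathrm{CH}^2(X)$. By the last formula, $\pi_*f^*q=N_\beta-\sum q(\mu)D_{j,\mu}$. Since $q$ is invariant under the Weyl group, its class vanishes rationally by Borel's presentation. As $\mathrm{CH}^2(X)$ is torsion free, it vanishes integrally. This proves \eqref{eq:bd}.

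For \eqref{eq:K}, we first compute the relative tangent bundle $\pi_*f^*T_X$ of the smooth morphism $M\to\fM$. On a bubble, the sheaf $\OO(-kR_{j,\mu})$ has Euler characteristic $k+1$. So passing from a twist by $-kR_{j,\mu}$ to a twist by $-(k+1)R_{j,\mu}$ changes $c_1(R\pi_*)$ by $-(k+1)D_{j,\mu}$. This holds for every integer $k$, and \eqref{eq:N} gives
\[ c_1(R\pi_*f^*L_\alpha)=(\la\alpha,\beta\ra+1)N_\alpha-\sum_{j\ge0,\,\mu}\frac{\la\alpha,\mu\ra(\la\alpha,\mu\ra+1)}2D_{j,\mu}. \]
Sum over the positive roots. We have $\sum_{\alpha>0}\la\alpha,\mu\ra\alpha=\mathsf h\mu$, where $\mathsf h$ is the Coxeter number. The quadratic terms therefore add up to $\mathsf h\,(N_\beta-\sum q(\mu)D_{j,\mu})$, which is zero. Thus
\begin{equation}\label{eq:rel}
c_1(\pi_*f^*T_X)=N_{2\rho}-\sum_{j\ge0,\,\mu}|\mu|D_{j,\mu}.
\end{equation}

It remains to find the canonical class of $\fM$. The locus of smooth curves in $\fM$ is a point, and we determine the poles of the resulting trivialization of $K_\fM$.

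Near a curve with one unmarked bubble, let the bubble have coordinate $(t-a)/s$. Then $\fM$ is locally the quotient of the $(a,s)$-plane by the affine group of the bubble. This group acts through the vector fields $s\partial_a$ and $s\partial_s$. The trivialization is dual to their wedge product, so it is $s^{-2}\,da\wedge ds$ and has a double pole.

Near a curve with one marked bubble, the bubble has coordinate $(t-p_j)/s$. The local model is $[\A^1/\C^*]$, and the trivialization is $ds/s$.

So $K_\fM$ pulls back to $-2\sum_\mu D_{0,\mu}-\sum_{j\ge1,\mu}D_{j,\mu}$. Subtracting \eqref{eq:rel} gives \eqref{eq:K}.
\end{proof}

\subsection{Complete flag varieties}

\begin{thm}\label{thm:small}
Let $G$ be simply laced, let $X=G/B$, and let $F$ be a component of $\GW_\beta$. Put
\[ \chi=(n-2)\rho-\beta. \]
The normalization $\overline F$ of $\varphi(F)$ is birational to $F$, has canonical singularities, and has canonical sheaf $\OO(\chi)$. In particular:
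\begin{enumerate}
\item If $-\chi$ is strictly dominant, then $\overline F$ is Fano.
\item If $\chi=0$, then $\overline F$ has trivial canonical sheaf.
\item If $\chi$ is dominant, then a resolution of $F$ carries a nonzero regular top form. If moreover $\la\alpha,\beta\ra<n$ for every positive root $\alpha$ orthogonal to $\chi$, then $F$ is of general type.
\end{enumerate}
\end{thm}

We refer to the varieties in (2) as Calabi-Yau. They have Kodaira dimension zero and geometric genus one.

\begin{proof}
The variety $F$ is normal, and $\varphi$ is injective on its dense subset $F\cap\Map_\beta$. So $\varphi$ induces a birational morphism $F\to\overline F$.

The bundles $\ev_j^*L_\rho$ are trivial on $F$. So on $F\cap M$ relation \eqref{eq:ev} gives $\sum_\mu|\mu|D_{j,\mu}=N_\rho$ for each $j\ge1$. Substitute this in \eqref{eq:K} and use \eqref{eq:bd} and Lemma \ref{lem:forms}. We obtain $K_{F\cap M}=N_\chi+E$, where
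\[ E=\sum_\mu\big(|\mu|+q(\mu)-2\big)D_{0,\mu}+\sum_{j\ge1,\,\mu}\big(q(\mu)-1\big)D_{j,\mu}. \]
This divisor is effective.

We claim that $\varphi$ contracts every component of $E|_{F\cap M}$. It is enough to show that, at any point of such a component, the bubble moves while the images of its special points stay fixed. Such a deformation remains in $F\cap D_{j,\mu}$ and does not change the value of $\varphi$.

If $D_{0,\mu}$ occurs in $E$, then $|\mu|\ge2$. One-pointed maps of degree $\mu$ through a given point move in dimension $2|\mu|-2>0$, as required.

If $D_{j,\mu}$ occurs with $j\ge1$, then $\mu$ is not a root. Here we use a torus argument, as in the proof of the quantum Chevalley formula \cite{FW}. Some maximal torus $T'$ fixes the images of the node and of the marking. Let $T'$ act on the bubble alone, and suppose that the bubble does not move. Its image is then an irreducible $T'$-stable curve, so it is a $\PP^1$ whose class is a root. The branch locus of the bubble over this curve is also $T'$-stable, so the cover is totally ramified over the two fixed points. The node lies over one of them, and by the definition of $M$ the cover is unramified there. So the cover has degree one and $\mu$ is a root, a contradiction. This proves the claim.

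A generator of $\OO(\chi)$ on an open subset $V\subset\overline F$ now defines a rational top form. On the part of $F\cap M$ lying over $V$ its divisor is $E$. Every prime divisor of $V$ is the image of a prime divisor of $F\cap M$ that is not contracted, and so is not in $E$. Hence the form generates $\omega_V$, and $\omega_{\overline F}\cong\OO(\chi)$. By Lemma \ref{lem:forms} the form is regular on a resolution, so $\overline F$ has canonical singularities.

Statements (1) and (2) follow at once. So does the first part of (3), since $\OO(\chi)$ is globally generated for dominant $\chi$.

For the last statement we must show that $\OO(\chi)$ is big on $\overline F$. Let $P'$ be the parabolic subgroup whose Levi factor has the roots orthogonal to $\chi$. The sections of $\OO(\chi)$ separate maps that have different projections to $G/P'$. So it suffices to show that the projection from $F\cap\Map_\beta$ to the space of maps to $G/P'$ has injective differential. At $f$ the kernel of the differential is
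\[ H^0\big(\PP^1,\ f^*T_{X/(G/P')}(-p_1-\cdots-p_n)\big). \]
This bundle is filtered by line bundles of degrees $\la\alpha,\beta\ra-n$, for $\alpha>0$ orthogonal to $\chi$. These degrees are negative by hypothesis, so the kernel vanishes.
\end{proof}

\begin{cor}\label{cor:A}
Let $X=\Fl_N$ and $n=3$.
\begin{enumerate}
\item Let $N\ge7$ be odd, so that $\rho$ is the degree with coordinates $i(N-i)/2$. Then $\GW_\rho$ is nonempty, and its components are birational to Calabi-Yau varieties of dimension $N(N-1)(N-5)/6$. For $\beta>\rho$ the components of $\GW_\beta$ are uniruled. For $\beta\ge\rho+\delta$ it is irreducible and stably rational, and it is rational if $N\ge9$.
\item For every $N\ge11$ there is a degree $\beta$ such that $\GW_\beta$ is nonempty and its components are of general type and positive dimension.
\end{enumerate}
\end{cor}

\begin{proof}
For $N\ge7$ we have $\max(i,N-i)\ge4$, so $\rho\ge2\delta$. Thus $\GW_\rho$ is nonempty by Lemma \ref{lem:nonempty}. The rest of (1) follows from Theorem \ref{thm:small}, and from Theorem \ref{thm:large} with $m=1$, because $\la2\rho,\rho\ra=N(N^2-1)/6$ and $\dim X=N(N-1)/2$.

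For (2), write a degree as a vector $b\in\Z^N$ with sum zero. Then $\beta_i=b_1+\cdots+b_i$ and $\la\alpha_i,\beta\ra=b_i-b_{i+1}$. For $N=11$ and $N=12$ take
\begin{gather*}
b=(3,3,2,1,1,0,-1,-1,-2,-3,-3),\\
b=(4,3,2,2,1,0,0,-1,-2,-2,-3,-4).
\end{gather*}
Pass from $N$ to $N+2$ by repeating the first and the last entry.

In each case $\beta\ge2\delta$. So $\GW_\beta$ is nonempty, of dimension at least $4\lfloor N^2/4\rfloor-N(N-1)>0$. The differences $b_i-b_{i+1}$ are $0$ or $1$, and no three consecutive differences are $1$. Hence $\rho-\beta$ is dominant, and the positive roots $\alpha$ orthogonal to it satisfy $\la\alpha,\beta\ra\le2$. Apply Theorem \ref{thm:small}(3).
\end{proof}

\subsection{A flag variety of Picard rank one}

Let $G$ be of type $E_8$, with Bourbaki's numbering. Let $P_4$ be the maximal parabolic subgroup of the trivalent node, and put $\varpi=\varpi_4$. The variety $E_8/P_4$ has dimension $106$ and index $9$, and
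\begin{equation}\label{eq:norms}
\la\varpi,\varpi\ra=30,\qquad\la\rho,\varpi\ra=135,\qquad\la\rho,\rho\ra=620.
\end{equation}

\begin{thm}\label{thm:E8}
Let $X=E_8/P_4$ and $n=3$. Then $\GW_{30}$ is nonempty of dimension $58$, and a resolution of each of its components carries a nonzero regular top form. In particular no component is uniruled. The components of $\GW_d$ are uniruled for $d>30$, and $\GW_d$ is irreducible and stably rational for $d\ge44$.
\end{thm}

\begin{proof}
The cascade consists of the highest roots of $E_8$, $E_7$, $D_6$ and $D_4$, together with $\alpha_2,\alpha_3,\alpha_5,\alpha_7$. The coefficients of $\alpha_4$ in the first four are $6,4,2,2$, so $\overline\delta=14$. Lemma \ref{lem:nonempty} shows that $\GW_{30}$ is nonempty, and its dimension is $270-212=58$. The assertions about $d>30$ are Theorem \ref{thm:large} with $m=1$.

To find the top form we lift curves to $G/B$, as in Peterson's comparison formula \cite{Wo}. Take $\beta=\varpi$, which is an effective degree on $G/B$ with image $30$. Consider the morphism
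\[ \Map_\beta(G/B)\to\Map_{30}(X)\times_XG/B,\qquad f\mapsto(\overline f,f(p_3)), \]
where $\overline f$ is the projection of $f$, and the fiber product uses evaluation at $p_3$. Both sides are irreducible of dimension $390$.

This morphism is injective. Indeed, $f$ is a section of the $P_4/B$-bundle $\overline f^*(G/B)$ over $\PP^1$, that is, a Borel reduction of a bundle for the adjoint group of the Levi factor. The line bundles attached to the roots of the Levi factor have degree $\la\alpha,\varpi\ra=0$. Since $H^1(\PP^1,\OO)=0$, the reduction is a trivial bundle, and $\overline f^*(G/B)\cong\PP^1\times P_4/B$. Any lift of $\overline f$ of degree $\beta$ has degree zero on the relative anticanonical bundle. It is therefore a constant section, determined by its value at $p_3$.

So the morphism is birational. Consequently each component of $\GW_{30}$ is birational to a component $F$ of a general fiber of the map
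\[ \MM_\beta(G/B)\to X\times X\times G/B \]
induced by the three evaluations.

We use the notation of section \ref{sec:div}. On $F$ the bundles $\ev_1^*L_{5\varpi}$, $\ev_2^*L_{5\varpi}$ and $\ev_3^*L_{2\rho-4\varpi}$ are trivial. Add their expressions \eqref{eq:ev} to \eqref{eq:K}. Add also $6(\sum q(\mu)D_{j,\mu}-N_\varpi)$, which is zero by \eqref{eq:bd}. The classes $N_\chi$ cancel, and on $F\cap M$ we are left with
\begin{equation}\label{eq:E8}
\begin{split}
K={}&\sum_\mu\big(6q(\mu)+|\mu|-2\big)D_{0,\mu}\\
&+\sum_\mu\big(6q(\mu)+\la\rho-5\varpi,\mu\ra-1\big)(D_{1,\mu}+D_{2,\mu})\\
&+\sum_\mu\big(6q(\mu)-\la\rho-4\varpi,\mu\ra-1\big)D_{3,\mu}.
\end{split}
\end{equation}

We check that all the coefficients are nonnegative. For the first line this is clear. By \eqref{eq:norms}, both $\rho-5\varpi$ and $\rho-4\varpi$ have square length $20$. Their inner products with $\mu$ are therefore integers of absolute value at most $\sqrt{40q(\mu)}$. This is less than $6q(\mu)$ when $q(\mu)\ge2$.

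In the remaining case $\mu$ is a positive root. Let $k=\la\varpi,\mu\ra$ be its coefficient of $\alpha_4$. We need $5k-5\le|\mu|\le4k+5$. The heights of the positive roots of $E_8$ are as follows \cite[Plate VII]{Bou}:
\[
\begin{array}{l|ccccccc}
k&0&1&2&3&4&5&6\\ \hline
\text{least height}&1&1&5&10&15&21&25\\
\text{greatest height}&4&8&13&17&21&24&29
\end{array}
\]
Both inequalities hold in every column.

Since $F$ is not contained in the boundary, \eqref{eq:E8} is the divisor of a nonzero regular top form on $F\cap M$. By Lemma \ref{lem:forms} the form extends to a resolution of $F$.
\end{proof}

These examples also show that Corollary \ref{cor:K} needs a bound on the degree, and that the Borel-Weil vanishing theorem does not extend to three-pointed stable maps.

\begin{cor}
Let $(X,d)$ be $(E_8/P_4,30)$, or $(\Fl_N,\rho)$ with $N\ge7$ odd, and let $D=\dim\GW_d>0$. Then $R^D\ev_*\OO\ne0$. For any ample line bundle $L$ on $X^3$ and all large $k$,
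\[ H^D\big(\MM_{0,3}(X,d),\ \ev^*L^k\big)\ne0. \]
\end{cor}

\begin{proof}
Serre duality on a resolution and the rationality of quotient singularities give $H^D(\GW_d,\OO)\ne0$. Generic base change gives the first assertion. The second follows from the Leray spectral sequence and Serre's theorems.
\end{proof}

\section{Directions for further research}\label{sec:further}

Let $G$ be simply laced, let $X=G/B$, and suppose that $(n-2)\rho\in Q^\vee$. For degrees $\beta>(n-2)\rho$ that do not satisfy $\beta\ge(n-2)\rho+\delta$, Theorem \ref{thm:large} gives only uniruledness. We do not know whether all of these Gromov-Witten varieties are rationally connected. We also do not know whether $\GW_{(n-2)\rho}$ is connected when it has positive dimension, or whether it carries holomorphic forms of intermediate degree.

For partial flag varieties, and for groups that are not simply laced, the bound in Theorem \ref{thm:large} is not always optimal. On a cominuscule variety, for instance, no bound is needed for three points \cite{CP}. It remains to classify the flag varieties whose three-point Gromov-Witten varieties are all rational or empty. By Theorem \ref{thm:E8}, having Picard rank one is not sufficient.

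\end{document}
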